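\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iha}{\mathrm{IH_a}}
\newcommand{\ihb}{\mathrm{IH_b}}

\title{Growing a droplet by sliding a zonotope}
\author{Claude}
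\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A monotone cellular automaton started from a sparse random set often fills space by way of a few rare droplets. Balister, Bollob\'as, Morris and Smith bounded the length scale at which this happens, for every non-subcritical automaton in every dimension, and thereby proved the upper bounds in the Universality Conjecture for bootstrap percolation. We give a short, self-contained proof of their theorem. The new ingredient is a droplet, the Minkowski sum of all lattice segments up to a given length, that behaves like a half-space at a point where it first meets the uninfected set. With this droplet no face ever has to be filled from within, and there is no need to construct quasistable directions, to tile polytopes, or to renormalize.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

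Suppose that a few sites of a large lattice are infected at random, and that the infection then spreads by a fixed local rule. In many examples very little happens in most of the lattice, and yet every site is infected in the end, because somewhere a `droplet' forms that is large enough to go on growing. How large must the lattice be for this to occur? Balister, Bollob\'as, Morris and Smith~\cite{BBMS} proved an upper bound that applies to arbitrary monotone rules in all dimensions, and is optimal apart from a constant in the exponent. Their proof fills a memoir. In this paper we give a short one.

Models of this kind go back to Chalupa, Leath and Reich~\cite{CLR}. The general form below is due to Bollob\'as, Smith and Uzzell~\cite{BSU}.

\begin{definition}
An \emph{update family} is a finite collection $\U$ of finite, non-empty subsets of $\Z^d \setminus \{\zero\}$, called \emph{rules}. In the \emph{$\U$-process} on $\Z^d$, or on the torus $\Z_n^d$, a set $A$ is infected at time $0$, infected sites stay infected, and a site $x$ is infected at time $t+1$ if $x + X$ is infected at time $t$ for some $X \in \U$. The set of sites that are ever infected is denoted by $[A]_\U$.
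\end{definition}

Under $\Prob_p$, each site belongs to $A$ independently with probability $p$. The \emph{critical probability} is
\[
p_c(\Z_n^d,\U) := \inf\big\{ p \in (0,1] : \Prob_p\big( [A]_\U = \Z_n^d \big) \ge 1/2 \big\},
\]
and $p_c(\Z^d,\U)$ is defined in the same way. We write $\log_{(j)}$ and $\exp_{(j)}$ for the $j$-fold iterates of $\log$ and $\exp$; both are the identity when $j = 0$.

The best understood example is the $r$-neighbour model, in which a site needs $r$ infected nearest neighbours. Schonmann~\cite{Sch} showed, by induction on the dimension, that its critical probability on $\Z^d$ vanishes when $r \le d$. For $2 \le r \le d$ its critical probability on the torus has order $(\log_{(r-1)} n)^{-(d-r+1)}$, by work of Aizenman and Lebowitz~\cite{AL}, Cerf and Cirillo~\cite{CC}, and Cerf and Manzo~\cite{CM}. The sharp constant was found by Holroyd~\cite{Hol} in the plane, and by Balogh, Bollob\'as, Duminil-Copin and Morris~\cite{BBDM} in general.

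Arbitrary families are classified according to the half-spaces that they leave unchanged. The \emph{stable set} of $\U$ is the subset
\begin{equation}\label{eq:stable}
\St(\U) := \bigcap_{X \in \U} \bigcup_{y \in X} \big\{ u \in \Sph^{d-1} : \ip{y}{u} \ge 0 \big\}
\end{equation}
of the unit sphere. The following classes come from~\cite{BSU,BBPS,BDMS}.

\begin{definition}
The family $\U$ is \emph{supercritical} if some open hemisphere misses $\St(\U)$, \emph{subcritical} if every open hemisphere contains an interior point of $\St(\U)$, and \emph{critical} otherwise.
\end{definition}

The next theorem was proved for $d = 2$ in~\cite{BSU,BBPS}, conjectured for all $d$ by Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS}, and established by Balister, Bollob\'as, Morris and Smith in the three papers~\cite{BBMS,BBMSlower,BBMSsub}.

\begin{theorem}\label{thm:universality}
For every update family $\U$ on $\Z^d$, the following hold.
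\begin{itemize}
\item[$(a)$] In the supercritical case, $p_c(\Z_n^d,\U) = n^{-\Theta(1)}$.
\item[$(b)$] In the critical case, $p_c(\Z_n^d,\U) = (\log_{(r-1)} n)^{-\Theta(1)}$ for some $2 \le r \le d$.
\item[$(c)$] In the subcritical case, $p_c(\Z^d,\U) > 0$.
\end{itemize}
\end{theorem}

Hartarsky and Szab\'o~\cite{HS} have given a simpler proof of part~$(c)$. Our subject is the main theorem of~\cite{BBMS}, which consists of the upper bounds in~$(a)$ and~$(b)$, with an explicit value of $r$. We prove it in full, using no result from the literature on bootstrap percolation. The lower bounds, which are the subject of~\cite{BBMSlower,BBMSsub}, are not considered here.

We recall the definition of $r$ in Section~\ref{sec:r}. In Section~\ref{sec:outline} we state the theorem, sketch the argument, and say which ideas are taken from earlier work. The proof occupies Sections~\ref{sec:easy}--\ref{sec:proof}.

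\section{Resistance}\label{sec:r}

The parameter $r$ is defined by recursion on the dimension, by looking at the stable set on small spheres. Let $\Sigma \subset \Sph^{d-1}$ be a sphere of dimension $k-1$, and let $\T$ be a set such that $\T \cap \Sigma$ is a finite intersection of finite unions of closed hemispheres of $\Sigma$. For $u \in \Sigma$, put
\[
\Sigma_u := \{ v \in \Sigma : \|u - v\|_2 = \eta \}.
\]
Here $\eta > 0$ is so small that, among the boundaries of these hemispheres, only those passing through $u$ come within distance $\eta$ of $u$. Membership of $\T$ is then constant along each geodesic from $u$ to $\Sigma_u$, except possibly at $u$. Hence the pair $(\Sigma_u,\T)$ is of the same kind as $(\Sigma,\T)$, and changing $\eta$ changes $(\Sigma_u, \T \cap \Sigma_u)$ only by a homothety.

\begin{definition}[{\cite[Section~2]{BBMS}}]\label{def:r}
Put $r^0 := 1$. For $k \ge 1$, put $\rho(u) := 0$ if $u \in \Sigma \setminus \T$ and $\rho(u) := r^{k-1}(\Sigma_u;\T)$ if $u \in \Sigma \cap \T$, and define
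\[
r^k(\Sigma;\T) := 1 + \min_H \, \max_{u \in H} \rho(u),
\]
where $H$ runs over the open hemispheres of $\Sigma$. The \emph{resistance} of $\U$ is $r(\U) := r^d(\Sph^{d-1};\St(\U))$.
\end{definition}

Note that $r^k(\Sigma;\T)$ depends only on the pair $(\Sigma,\T \cap \Sigma)$, and is unchanged by homotheties. The next lemma, also from~\cite{BBMS}, serves only to connect this definition with Theorem~\ref{thm:universality}.

\begin{lemma}\label{lem:tri}
The family $\U$ is supercritical if and only if $r(\U) = 1$. If it is not subcritical, then $r(\U) \le d$.
\end{lemma}

\begin{proof}
The first assertion holds because $\rho(u) = 0$ exactly when $u \notin \T$. For the second, we show by induction on $k$ that $r^k(\Sigma;\T) \le k$ whenever some open hemisphere $H \subset \Sigma$ contains no interior point of $\T \cap \Sigma$. If $k = 1$, then $H$ is an isolated point, so it misses $\T$. Let $k \ge 2$ and $u \in H \cap \T$. If $\T$ contained a non-empty open subset of $\Sigma_u$, then it would contain the open geodesics joining this set to $u$, and these form an open subset of $H$. So it does not, and $\rho(u) \le k-1$ by induction.
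\end{proof}

\section{The main theorem and a sketch of its proof}\label{sec:outline}

By Lemma~\ref{lem:tri}, the upper bounds in Theorem~\ref{thm:universality} follow from the next result, which is~\cite[Theorem~3.1]{BBMS}.

\begin{theorem}\label{thm:upper}
For every update family $\U$ on $\Z^d$ of resistance $r \le d$, there is an $\eps > 0$ such that
\[
p_c(\Z_n^d,\U) \le \big( \log_{(r-1)} n \big)^{-\eps}
\]
whenever $n$ is large enough.
\end{theorem}

We shall deduce it from a local statement, for which we need some notation. By a \emph{family} we mean a finite collection $\F$ of finite subsets of $\Z^d \setminus \{\zero\}$. Thus we now allow the empty rule, which infects every site at once. We write $N(\F)$ for the union of the rules of $\F$.

For $S \subset \Z^d$, let $[A]^S_\F$ be the set of sites infected by the $\F$-process \emph{restricted to $S$}, which starts from $A \cap S$ and may only infect sites of $S$. Put
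\[
q(\F,S) := \Prob_p\big( \zero \notin [A]^S_\F \big),
\]
and note that this can only decrease when $S$ is enlarged. Distances are from now on measured in the supremum norm $\|\cdot\|$, and our boxes and cubes are
\[
R(n,m) := \Z^d \cap \big( [-n,n] \times [-m,m]^{d-1} \big) \qquad \text{and} \qquad Q(m) := R(m,m).
\]

\begin{theorem}\label{thm:local}
For every update family $\U$ on $\Z^d$ of resistance $r \le d$, there is a $C \ge 2$ such that
\[
q\big( \U,Q(\ell) \big) \le \exp\Big( \exp_{(r-1)}\big( p^{-C} \big) - \ell^{1/C} \Big)
\]
for all $0 < p \le 1/C$ and $\ell \ge 1$.
\end{theorem}

\subsection{Induced families}

If the half-space $\{ y : \ip{y}{u} < 0 \}$ is infected, then the sites on its boundary evolve according to the following family (compare~\cite[Definition~3.2]{BBMS}).

\begin{definition}\label{def:induced}
For a family $\F$ and a vector $u \in \R^d$, the \emph{induced family} is
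\[
\F[u] := \big\{ X \cap u^\perp \,:\, X \in \F \text{ and } \ip{y}{u} \le 0 \text{ for all } y \in X \big\}.
\]
\end{definition}

Roughly speaking, $\U$ has resistance $r$ if there is a vector $w$ such that $\U[u]$ has resistance less than $r$ whenever $\ip{u}{w} > 0$. By induction, a droplet should then be able to advance in direction $w$. The trouble is at the edges of its faces, where a droplet does not look like a half-space. In~\cite{BBMS} the droplets have a fixed, carefully constructed set of face directions, and faces of all dimensions are filled from within. Most of the length of that proof comes from carrying this out.

\subsection{A droplet that looks like a half-space}

We let the shape of the droplet depend on the scale. Consider the zonotope
\[
Z = \sum_{y \in Q(m)} [-y,y],
\]
whose diameter is polynomial in $m$. Place a copy of $Z$ in the infected region, and slide it in direction $w$ until it first meets a site that is never infected. We show in Section~\ref{sec:zonotope} that for a suitable point of contact $x$, and a suitable $u$ with $\ip{u}{w} > 0$, \emph{every} site $x + y$ with $y \in Q(m)$ and $\ip{y}{u} < 0$ is infected.

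The induced process can therefore be run throughout a cube of radius about $m$ around $x$, whichever face $x$ lies on. So all we need to know about $\U[u]$ is that it is likely to infect the centre of a large cube. This is Theorem~\ref{thm:local} for a family of smaller resistance.

\subsection{Growing sideways}

When $r \ge 2$, the droplets that we can afford to find in $A$ are too small to slide far enough, so they have to be widened. If $u$ is perpendicular to $w$, then $\U[u]$ may have the same resistance as $\U$. However, it is again able to grow in direction $w$, and it lives in a space of smaller dimension. We therefore prove, by a second induction, a version of Theorem~\ref{thm:local} for thin tubes parallel to $w$. To widen a droplet, we slide it to produce a long infected tube, and then slide a zonotope sideways in the projection along $w$.

\subsection{Earlier work}

The general plan is that of~\cite{BBMS}, which in turn builds on Schonmann's induction~\cite{Sch}. In particular, we take from~\cite{BBMS} the induced families and their relation to resistance, the use of a rational direction $w$ that is inherited by sideways faces, the alternation of forwards and sideways growth from one of many independent seeds, and the idea of having two induction hypotheses, one of them for tubes. Section~\ref{sec:easy} gives short proofs of what we need in place of~\cite[Sections~4, 5 and~7]{BBMS}.

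Polygons with a side parallel to each element of each rule are the droplets given by the quasistable directions of~\cite{BSU}, and Minkowski sums of polygons are used in planar bootstrap percolation in~\cite{DH,Bel}. Arguing at a point of first contact is familiar from the sliding method for elliptic equations~\cite{BN}. What we believe to be new is the use of zonotopes of growing range, through Lemma~\ref{lem:slide}, and the resulting induction on the infection of a single site. These replace the quasistable set, the calculus of polytopes and the renormalization argument of~\cite[Sections~6 and~8--12, and the appendices]{BBMS}.

The only theorem that we quote is that of Minkowski and Weyl (see~\cite[Chapter~7]{Schr}), in two forms. First, the convex hull of a finite set is an intersection of finitely many closed half-spaces. Second, a subset of $\R^d$ is the cone generated by finitely many integer vectors if and only if it is defined by finitely many inequalities $\ip{y}{\cdot\,} \le 0$ with $y \in \Z^d$.

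\section{Easy families}\label{sec:easy}

In this section we replace resistance by a notion that refers neither to spheres nor to their dimension. Observe that $\F[u]$ depends only on the signs of the numbers $\ip{y}{u}$ with $y \in N(\F)$. In particular, each family has finitely many induced families. Defining $\St(\F)$ by~\eqref{eq:stable}, we also see that a unit vector $u$ lies outside $\St(\F)$ if and only if $\emptyset \in \F[u]$.

\begin{obs}\label{obs:compose}
Given $\F$ and $u$, we have
\[
\F[u + \eps v] = \big( \F[u] \big)[v]
\]
for all sufficiently small $\eps > 0$ and all $v \in \Sph^{d-1}$.
\end{obs}

\begin{proof}
For $y \in N(\F)$, the sign of $\ip{y}{u + \eps v}$ is that of $\ip{y}{u}$ if this is non-zero, and that of $\ip{y}{v}$ otherwise. Hence both sides consist of the sets $X \cap u^\perp \cap v^\perp$, where $X \in \F$ is such that $\ip{\cdot}{u} \le 0$ on $X$ and $\ip{\cdot}{v} \le 0$ on $X \cap u^\perp$.
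\end{proof}

\begin{definition}\label{def:easy}
A family $\F$ is \emph{$0$-easy} if $\emptyset \in \F$. For $s \ge 1$ and $w \in \R^d \setminus \{\zero\}$, it is \emph{$(s,w)$-easy} if $\F[u]$ is $(s-1)$-easy for every $u \in \R^d$ with $\ip{u}{w} > 0$. It is \emph{$s$-easy} if it is $(s,w)$-easy for some such $w$.
\end{definition}

The empty rule passes to all induced families, so a $0$-easy family is $s$-easy for every $s$.

\begin{lemma}\label{lem:easy}
If $r = r(\U) \le d$, then $\U$ is $r$-easy.
\end{lemma}

\begin{proof}
We prove the following by induction on $k \ge 1$. Let $V$ be a $k$-dimensional subspace containing $N(\F)$, and let $\Sigma$ be its unit sphere. If $r^k(\Sigma;\St(\F)) \le s \le k$, then $\F$ is $s$-easy.

By Definition~\ref{def:r}, there is a $w \in \Sigma$ such that $\rho(u) \le s-1$ for all $u \in \Sigma$ with $\ip{u}{w} > 0$. Projecting a vector $u$ orthogonally onto $V$ and normalizing it changes neither $\F[u]$ nor the sign of $\ip{u}{w}$. It is therefore enough to show that $\F[u]$ is $(s-1)$-easy for these $u \in \Sigma$.

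If $u \notin \St(\F)$, then $\F[u]$ is $0$-easy, and we are done. Otherwise $1 \le \rho(u) \le s-1 \le k-1$. Let $\Sigma'$ be the unit sphere of the space $V \cap u^\perp$, which contains $N(\F[u])$. The small sphere $\Sigma_u$ is the image of $\Sigma'$ under a homothety $v \mapsto \alpha(u + \eps v)$, where $\alpha > 0$ and $\eps > 0$ is small. By Observation~\ref{obs:compose}, this map takes $\St(\F[u]) \cap \Sigma'$ onto $\St(\F) \cap \Sigma_u$. Hence
\[
r^{k-1}\big( \Sigma';\St(\F[u]) \big) = \rho(u) \le s-1 \le k-1,
\]
and $\F[u]$ is $(s-1)$-easy by induction.
\end{proof}

The next lemma is what allows us to grow sideways.

\begin{lemma}\label{lem:inherit}
If $\F$ is $(s,w)$-easy and $\ip{u}{w} = 0$, then $\F[u]$ is $(s,w)$-easy.
\end{lemma}

\begin{proof}
If $\ip{v}{w} > 0$, then $\ip{u + \eps v}{w} > 0$ for every $\eps > 0$. So $(\F[u])[v]$ is $(s-1)$-easy, by Observation~\ref{obs:compose}.
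\end{proof}

Finally, we can always arrange that $w$ is the first standard basis vector $e_1$.

\begin{lemma}\label{lem:rational}
If $\F$ is $s$-easy and $s \ge 1$, then there is a $\phi \in \mathrm{GL}_d(\Z)$ such that the family $\phi\F := \{ \phi(X) : X \in \F \}$ is $(s,e_1)$-easy.
\end{lemma}

\begin{proof}
Let $B$ be the set of $u \in \R^d$ for which $\F[u]$ is not $(s-1)$-easy. Then $\F$ is $(s,w)$-easy exactly when $w$ is a non-zero element of the cone
\[
B^* := \{ w \in \R^d : \ip{u}{w} \le 0 \text{ for all } u \in B \}.
\]
The set $B$ is a finite union of non-empty cells, each obtained by prescribing the signs of $\ip{y}{u}$ for $y \in N(\F)$. The closure of such a cell is defined by the corresponding weak inequalities, so it is generated by finitely many integer vectors. Thus $B^*$ is defined by finitely many integer inequalities, and so it too is generated by integer vectors. Since $B^* \ne \{\zero\}$, it contains a primitive integer vector $w$.

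Choose $\phi \in \mathrm{GL}_d(\Z)$ with $\phi w = e_1$. We have $(\phi\F)[u] = \phi\big( \F[\phi^{\mathsf T} u] \big)$ for every family $\F$ and vector $u$. It follows by induction on $s$ that $\phi$ maps $(s,w)$-easy families to $(s,\phi w)$-easy families.
\end{proof}

\section{Zonotopes}\label{sec:zonotope}

All of the geometry in the proof is contained in the lemma below. The set $K$ should be thought of as the set of sites that are never infected.

\begin{definition}
Let $K,Y \subset \Z^k$ and $u \in \R^k$. A site $x \in K$ is \emph{$(u,Y)$-exposed} in $K$ if $x + y \notin K$ for every $y \in Y$ with $\ip{y}{u} < 0$.
\end{definition}

\begin{lemma}\label{lem:slide}
Let $K,Y \subset \Z^k$, with $Y$ finite, and let $M \ge \sum_{y \in Y} \|y\|$. Let $a \in \Z^k$ and $b \in K$, and suppose that no site of $K$ is within distance $M$ of $a$. Then there is a $u \in \R^k$ with $\ip{u}{b-a} > 0$, and a $(u,Y)$-exposed site of $K$ within distance $M$ of the segment $[a,b]$.
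\end{lemma}

\begin{proof}
The zonotope
\[
Z := \Big\{ \sum_{y \in Y} \lambda_y y \,:\, \lambda \in [-1,1]^Y \Big\}
\]
contains $\zero$ and lies in $[-M,M]^k$. So $a + Z$ misses $K$, while $b + Z$ meets it. By compactness there is a first point $c \ne a$ of the segment $[a,b]$ such that $c + Z$ meets $K$. Among all $\lambda \in [-1,1]^Y$ for which
\[
x := c + \sum_{y \in Y} \lambda_y y \in K,
\]
choose one with as few coordinates equal to $-1$ as possible. Note that $\|x - c\| \le M$.

Put $z := x - c \in Z$. By the choice of $c$, we have $z + \eps(b-a) \notin Z$ for all small $\eps > 0$. As $Z$ is an intersection of finitely many closed half-spaces, one of these has $z$ on its boundary and has an outer normal $u$ with $\ip{u}{b-a} > 0$. In particular, $z$ maximizes $\ip{\cdot}{u}$ over $Z$.

Now let $y \in Y$ with $\ip{y}{u} < 0$. Then $\lambda_y = -1$, since otherwise decreasing $\lambda_y$ would increase $\ip{z}{u}$. Changing $\lambda_y$ to $0$ gives a representation of $x + y$ with fewer coordinates equal to $-1$. Hence $x + y \notin K$, as required.
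\end{proof}

\section{Deterministic growth}\label{sec:det}

Throughout this section we fix a family $\F$, sets $A,S \subset \Z^d$, and an integer $\sigma \ge 1$. Let
\[
V = V(\F) := \operatorname{span}\big( N(\F) \cup \{e_1\} \big) \qquad \text{and} \qquad K := (V \cap \Z^d) \setminus [A]^S_\F,
\]
and call a set \emph{clear} if it is disjoint from $K$. Our tubes will be the boxes
\[
T(m) := R(\sigma m,m).
\]
Fix an integer $m_* \ge 2 \cdot 11^d$, depending only on $\F$, with $N(\F) \subset Q(m_*)$. For every integer $m \ge m_*$ we then have
\begin{equation}\label{eq:mstar}
\sum_{y \in Q(2m)} \|y\| \le m^{d+2} \qquad \text{and} \qquad 2(m+1)^{d+2} \le 3m^{d+2}.
\end{equation}

\subsection{Exposed sites}

For $W \subset \Z^d$ and $u \in \R^d$, say that a site $x$ is \emph{$(u,W)$-ready} if
\[
x + W \subset S \qquad \text{and} \qquad x \in [A]^{x+W}_{\F[u]}.
\]
This is an increasing property of $A$, and it depends only on $A \cap (x + W)$.

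\begin{lemma}\label{lem:exposed}
A $(u,W)$-ready site cannot be $(u,W + N(\F))$-exposed in $K$.
\end{lemma}

\begin{proof}
Suppose that $x \in K$ has both properties, and put $L := V \cap u^\perp$. We claim that every site $z \in x + L$ infected by the $\F[u]$-process restricted to $x + W$ belongs to $[A]^S_\F$. Taking $z = x$ then gives a contradiction.

We use induction on the time at which $z$ is infected. Note that $z \in x + W \subset S$, so the claim holds if $z \in A$. Otherwise $z$ is infected by a rule $X \cap u^\perp$, where $X \in \F$ and $\ip{y}{u} \le 0$ for all $y \in X$. Let $y \in X$. If $\ip{y}{u} = 0$, then $z + y$ lies in $x + L$ and was infected earlier, so $z + y \in [A]^S_\F$. If $\ip{y}{u} < 0$, then the vector $z - x + y \in W + N(\F)$ has negative inner product with $u$, so $z + y \notin K$. As $z + y \in V$, we again have $z + y \in [A]^S_\F$. Thus $z + X \subset [A]^S_\F$, and the claim follows.
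\end{proof}

We shall need readiness in cubes for the forwards directions, and in tubes for the sideways directions.

\begin{definition}\label{def:ready}
A site is \emph{forwards $m$-ready} if it is $(u,Q(m))$-ready for every $u$ with $\ip{u}{e_1} > 0$. It is \emph{$m$-ready} if, in addition, it is $(u,T(m))$-ready for every $u \in e_1^\perp \setminus V^\perp$.
\end{definition}

\subsection{Forwards growth}

In the next two lemmas, $m \ge m_*$ is an integer and $M := m^{d+2}$.

\begin{lemma}\label{lem:forwards}
Let $a \in \Z^d$ and $b = a + te_1$, where $t \ge 0$ is an integer. If $a + Q(M)$ is clear, and every site within distance $M$ of $[a,b]$ is forwards $m$-ready, then $b \notin K$.
\end{lemma}

\begin{proof}
Suppose that $b \in K$. By~\eqref{eq:mstar} and Lemma~\ref{lem:slide}, some site within distance $M$ of $[a,b]$ is $(u,Q(2m))$-exposed in $K$, for some $u$ with $\ip{u}{e_1} > 0$. Since $Q(m) + N(\F) \subset Q(2m)$, this contradicts Lemma~\ref{lem:exposed}.
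\end{proof}

\subsection{Sideways growth}

We next show that a droplet becomes wider as it moves forwards.

\begin{lemma}\label{lem:sideways}
Let $a \in \Z e_1$ and $t := \sigma M^{d+1}$. If $a + Q(2M)$ is clear, and every site of $a + T(3M^{d+1})$ is $m$-ready, then $a + te_1 + Q(3M)$ is clear.
\end{lemma}

\begin{proof}
Translation along $e_1$ preserves $V$, so we may assume that $a = -te_1$. Every site of $R(t+M,4M)$ is then $m$-ready. Applying Lemma~\ref{lem:forwards} from each site with first coordinate $-t$ in $R(t,M)$, we see that
\begin{equation}\label{eq:tube}
R(t,M) \text{ is clear.}
\end{equation}

Suppose that there is a site $b \in K \cap Q(3M)$. Let $\pi \colon \Z^d \to \Z^{d-1}$ delete the first coordinate, put $J := (10M+1)^{d-1}$, and define
\[
K_j := \pi\Big( K \cap R\big( 3M + 2j\sigma m, \, 5M \big) \Big) \qquad \text{for } 0 \le j \le J.
\]
These $J+1$ sets increase with $j$, are non-empty, and have at most $J$ elements. Hence $K_j = K_{j+1}$ for some $j < J$. Since
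\[
3M + 2J\sigma m \le \big( 3 + 2 \cdot 11^{d-1} \big) \sigma M^d \le t,
\]
it follows from~\eqref{eq:tube} that $K_j$ has no site within distance $M$ of the origin. If $d = 1$, this is already a contradiction.

If $d \ge 2$, apply Lemma~\ref{lem:slide} in $\Z^{d-1}$, to the set $K_j$ and the segment from the origin to $\pi(b)$, with $Y := \pi(Q(2m))$. We obtain a vector $u'$ with $\ip{u'}{\pi(b)} > 0$, and a site $x'$ with $\|x'\| \le 4M$ that is $(u',Y)$-exposed in $K_j$. Choose
\[
x \in K \cap R\big( 3M + 2j\sigma m, \, 4M \big) \qquad \text{with} \qquad \pi(x) = x',
\]
and put $u := (0,u')$. As $b \in V$ and $\ip{u}{b} > 0$, we have $u \in e_1^\perp \setminus V^\perp$. Therefore $x$ is $(u,T(m))$-ready.

On the other hand, let $y \in T(2m)$ with $\ip{y}{u} < 0$. Then $x + y$ lies in the box that defines $K_{j+1}$, while
\[
\pi(x+y) = x' + \pi(y) \notin K_j = K_{j+1}.
\]
So $x + y \notin K$, and $x$ is $(u,T(2m))$-exposed in $K$. Since $T(m) + N(\F) \subset T(2m)$, this contradicts Lemma~\ref{lem:exposed}.
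\end{proof}

Repeating this step turns a seed into a droplet of any size we wish. For the rest of the paper, put $D := (d+2)^2$.

\begin{lemma}\label{lem:grow}
Let $m_* \le m_0 \le h$ be integers, and let $a \in \Z e_1$. Suppose that
\begin{itemize}
\item[$(a)$] $a + Q(2m_0^{d+2}) \subset A \cap S$, and
\item[$(b)$] every site of $a + T(m^D)$ is $m$-ready, for every integer $m_0 \le m < h$.
\end{itemize}
Then $a' + Q(2h^{d+2})$ is clear for some $a' \in \Z e_1 \cap \big( a + T(h^D) \big)$.
\end{lemma}

\begin{proof}
Put $E := (d+1)(d+2)$, and define $a_{m_0} := a$ and $a_{m+1} := a_m + \sigma m^E e_1$. Then $\|a_m - a\| \le \sigma m^{E+1}$, so $a_m + T(3m^E) \subset a + T(m^D)$. By Lemma~\ref{lem:sideways},~\eqref{eq:mstar} and induction, $a_m + Q(2m^{d+2})$ is clear for all $m_0 \le m \le h$. Take $a' := a_h$.
\end{proof}

\section{The proof of Theorem~\ref{thm:upper}}\label{sec:proof}

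For $s \ge 1$, write
\[
\tau_s(C) := \exp_{(s-1)}\big( p^{-C} \big).
\]
We shall use the inequality
\begin{equation}\label{eq:tower}
\big( \exp_{(j)} x \big)^c \le \exp_{(j)}(x^c) \qquad \text{for } j \ge 0 \text{ and } x,c \ge 2,
\end{equation}
which follows by induction on $j$ from the fact that $cy \le y^c$ for $y,c \ge 2$. Our induction hypothesis has one part for cubes and one for tubes.

\begin{definition}\label{def:ih}
We define the following statements. In each of them, the inequality is to hold for all $0 < p \le 1/C$ and all real $\ell \ge 1$.
\begin{itemize}
\item $\iha(s)$, for $s \ge 0$: for every $s$-easy family $\F$, there is a $C \ge 2$ such that
\begin{equation}\label{eq:iha}
q\big( \F,Q(\ell) \big) \le \tau_{s+1}(C) \exp\big( -\ell^{1/C} \big).
\end{equation}
\item $\ihb(s,k)$, for $s \ge 1$ and $1 \le k \le d$: for every $(s,e_1)$-easy family $\F$ with $\dim V(\F) = k$, there is a $C \ge 2$ such that
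\begin{equation}\label{eq:ihb}
q\big( \F,R(\tau_s(C)\ell,\ell) \big) \le \tau_s(C) \exp\big( -\ell^{1/C} \big).
\end{equation}
\end{itemize}
\end{definition}

Both bounds remain true when $C$ is increased, so one constant will serve for any finite collection of families. Note also that~\eqref{eq:ihb} is trivial unless
\begin{equation}\label{eq:ell}
\ell^{1/C} \ge \log \tau_s(C).
\end{equation}

\subsection{The base case}

The statement $\iha(0)$ is trivial, since the empty rule infects the origin. When $s = 1$, a seed of bounded size is enough.

\begin{lemma}\label{lem:base}
$\ihb(1,k)$ holds for every $k$.
\end{lemma}

\begin{proof}
Let $\F$ be $(1,e_1)$-easy, put $M := m_*^{d+2}$ and $C := |Q(M)| + 12M$, and let $\tau := p^{-C}$ and $S := R(\tau\ell,\ell)$. By~\eqref{eq:ell}, we may assume that $\ell \ge C$.

Since $\emptyset \in \F[u]$ whenever $\ip{u}{e_1} > 0$, every site $x$ with $x + Q(m_*) \subset S$ is forwards $m_*$-ready. By Lemma~\ref{lem:forwards}, it follows that $\zero \in [A]^S_\F$ if $A$ contains any one of the disjoint cubes
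\[
-3jMe_1 + Q(M), \qquad 1 \le j \le \tau\ell/(6M).
\]
The probability that it contains none is at most $\exp\big( -p^{|Q(M)|} \tau\ell/(12M) \big) \le e^{-\ell}$.
\end{proof}

\subsection{Tubes}

For the induction step we try many seeds along the negative $e_1$-axis. One of them is likely to grow into a droplet that is wide enough to slide to the origin.

\begin{lemma}\label{lem:ihb}
Let $s \ge 2$ and $1 \le k \le d$. If $\iha(s-1)$ holds, and $\ihb(s,k')$ holds for all $k' < k$, then $\ihb(s,k)$ holds.
\end{lemma}

\begin{proof}
Let $\F$ be $(s,e_1)$-easy, and let $V = V(\F)$ have dimension $k$. If $\ip{u}{e_1} > 0$, then $\F[u]$ is $(s-1)$-easy, so $\iha(s-1)$ applies to it. If $u \in e_1^\perp \setminus V^\perp$, then $\F[u]$ is $(s,e_1)$-easy, by Lemma~\ref{lem:inherit}, and
\[
V(\F[u]) \subset V \cap u^\perp \subsetneq V,
\]
so $\ihb(s,k')$ applies to it for some $k' < k$. Let $C_0 \ge 2$ be a constant that works for all of these finitely many families.

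Let $C$ be sufficiently large in terms of $\F$ and $C_0$; the constants implicit in $O(\cdot)$ will depend only on $\F$ and $C_0$. Let $p \le 1/C$, put $\tau := \tau_s(C)$, and let $\ell$ satisfy~\eqref{eq:ell}. We use the notation of Section~\ref{sec:det}, with
\[
S := R(\tau\ell,\ell) \qquad \text{and} \qquad \sigma := \lceil \tau_s(C_0) \rceil.
\]
By~\eqref{eq:iha},~\eqref{eq:ihb} and the choice of $C_0$, if $x + T(m) \subset S$, then
\begin{equation}\label{eq:ready}
\Prob_p\big( x \text{ is not $m$-ready} \big) = O(\sigma) \cdot \exp\big( -m^{1/C_0} \big).
\end{equation}

We now choose the initial scale $m_0$, the final scale $h$, and the number of seeds $J$. Put
\[
m_0 := \big\lceil (\log\sigma)^{2C_0} \big\rceil, \qquad h := \big\lfloor \ell^{1/(D+2)} \big\rfloor, \qquad \theta := p^{m_0^D} \qquad \text{and} \qquad J := \lceil h/\theta \rceil.
\]
Since $s \ge 2$, we have $\log\sigma \ge 1/p \ge C$, and so $m_0 \ge C \ge m_*$. Moreover,
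\[
\log\big( \sigma^2/\theta \big) \le (\log\sigma)^{2C_0D+2} \le \big( \exp_{(s-2)}(p^{-C_0}) \big)^{4C_0D+4} \le \log\tau,
\]
where the last step uses~\eqref{eq:tower}. Together with~\eqref{eq:ell}, and since $C$ is large, this gives
\begin{equation}\label{eq:scales}
\sigma^2/\theta \le \tau \qquad \text{and} \qquad h^{1/(2C_0)} \ge \ell^{1/C} \ge \log\tau \ge \log\sigma.
\end{equation}
In particular, $h \ge m_0$. All of the sites that we need to be ready will lie in the box
\[
R^* := R\big( 7J\sigma h^D, \, h^D \big).
\]
We have $R^* + T(h) \subset S$, because $8J\sigma h^D \le 16\tau h^{D+1} \le \tau\ell$ and $2h^D \le \ell$. Thus~\eqref{eq:ready} applies to every $x \in R^*$ and $m \le h$.

For $1 \le j \le J$, put $a_j := -5j\sigma h^D e_1$, and let $E_j$ be the event that conditions $(a)$ and $(b)$ of Lemma~\ref{lem:grow} hold with $a = a_j$. Note that $a_j + T(h^D) \subset R^*$. The event $E_j$ depends only on the part of $A$ in $a_j + T(2h^D)$. These boxes are disjoint, so the events $E_j$ are independent.

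For $m \ge m_0$ we have $\sigma \le \exp( m^{1/(2C_0)} )$, and $|T(m^D)| = O(\sigma m^{dD})$. By~\eqref{eq:ready}, condition~$(b)$ therefore fails with probability at most
\[
\sum_{m \ge m_0} O\big( m^{dD} \big) \exp\big( 2m^{1/(2C_0)} - m^{1/C_0} \big) \le \frac{1}{2},
\]
since $m_0 \ge C$ is large. Condition~$(b)$ is increasing in $A$, so conditioning on~$(a)$ can only make it more likely. As $|Q(2m_0^{d+2})| < m_0^D$, it follows that $\Prob_p(E_j) \ge \theta$. Hence
\begin{equation}\label{eq:seed}
\Prob_p\big( \text{none of } E_1,\dots,E_J \text{ holds} \big) \le (1-\theta)^J \le e^{-h}.
\end{equation}

Suppose now that some $E_j$ holds, and that every site of $R^*$ is $h$-ready. By Lemma~\ref{lem:grow}, the cube $-te_1 + Q(2h^{d+2})$ is clear for some integer $0 \le t \le 6J\sigma h^D$. Lemma~\ref{lem:forwards}, applied with $m = h$ to the segment $[-te_1,\zero]$, then shows that $\zero \in [A]^S_\F$. Since $|R^*| = O( \sigma\theta^{-1} h^{dD+1} )$, we conclude from~\eqref{eq:ready},~\eqref{eq:scales} and~\eqref{eq:seed} that
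\begin{align*}
q(\F,S) &\le e^{-h} + O\big( \tau h^{dD+1} \big) \exp\big( -h^{1/C_0} \big) \\
&\le \tau \exp\big( -h^{1/(2C_0)} \big) \le \tau \exp\big( -\ell^{1/C} \big),
\end{align*}
where the second step holds because $h \ge C$ is large. This is~\eqref{eq:ihb}.
\end{proof}

\subsection{Cubes}

To pass from tubes to cubes, we only need to change coordinates and place a tube inside a cube.

\begin{lemma}\label{lem:iha}
Let $s \ge 1$. If $\ihb(s,k)$ holds for every $k$, then $\iha(s)$ holds.
\end{lemma}

\begin{proof}
Let $\F$ be $s$-easy, and let $\phi$ be given by Lemma~\ref{lem:rational}. Choose $C$ so that~\eqref{eq:ihb} holds for $\phi\F$, and so that $\|\phi^{-1}x\| \le C\|x\|$ for all $x$. Let $p \le 1/C$ and $\tau := \tau_s(C)$, and note that $\tau \ge C$. If $\ell \ge \tau^4$, then $\phi^{-1}$ maps $R(\tau\sqrt{\ell},\sqrt{\ell})$ into $Q(\ell)$, so
\[
q\big( \F,Q(\ell) \big) \le q\big( \phi\F, R(\tau\sqrt{\ell},\sqrt{\ell}) \big) \le \tau \exp\big( -\ell^{1/(2C)} \big) \le \exp\big( \tau - \ell^{1/(4C)} \big).
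\]
If $\ell < \tau^4$, then the last expression is at least $1$. Since $e^\tau \le \tau_{s+1}(4C)$, in both cases~\eqref{eq:iha} holds with $4C$ in place of $C$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemmas~\ref{lem:base},~\ref{lem:ihb} and~\ref{lem:iha}, and induction on $s$ and then on $k$, the statement $\iha(s)$ holds for every $s$. By Lemma~\ref{lem:easy}, the family $\U$ is $r$-easy, and~\eqref{eq:iha} with $s = r$ is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $C$ be given by Theorem~\ref{thm:local}, put $\eps := 1/(2C^2)$, let $n$ be large, and set $p := (\log_{(r-1)} n)^{-\eps}$. Then $p \le 1/C$, and by~\eqref{eq:tower},
\[
\tau_r(C)^{2C} \le \exp_{(r-1)}\big( p^{-2C^2} \big) = n.
\]
Each cube $x + Q(n/3)$ projects injectively into $\Z_n^d$, and every site infected by the process restricted to this cube is also infected by the process on the torus. By Theorem~\ref{thm:local} and the union bound over $x$,
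\[
\Prob_p\big( [A]_\U \ne \Z_n^d \big) \le n^d \exp\Big( n^{1/(2C)} - (n/3)^{1/C} \Big).
\]
This tends to $0$ as $n \to \infty$, so $p_c(\Z_n^d,\U) \le p$ for all large $n$.
\end{proof}

The two consequences for the infinite lattice that are recorded in~\cite{BBMS} also follow directly from Theorem~\ref{thm:local}.

\begin{cor}
If $\U$ is not subcritical, then $p_c(\Z^d,\U) = 0$. Moreover, for some $C' > 0$ and all small $p$, the expected time at which the origin is infected is at most $\exp_{(r-1)}(p^{-C'})$, where $r = r(\U)$.
\end{cor}

\begin{proof}
We have $r \le d$ by Lemma~\ref{lem:tri}, so Theorem~\ref{thm:local} applies. Letting $\ell \to \infty$ shows that, for all small $p > 0$, every site is almost surely infected. Next, the process restricted to $Q(\ell)$ stops within $|Q(\ell)|$ steps. Hence, if $\ell \ge (2\tau_r(C))^C$, then the origin is still uninfected at time $|Q(\ell)|$ with probability at most $\exp(-\ell^{1/C}/2)$. The expected infection time is therefore $O(\tau_r(C)^{Cd})$, and the result follows from~\eqref{eq:tower}.
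\end{proof}

\end{document}
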